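\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\K{\mathcal{K}}
\def\Klf{\mathcal{K}_{\mathrm{lf}}}
\def\U{\mathbb{U}}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\tp{\operatorname{tp}}
\def\ord{\operatorname{ord}}

\title{Locally finite groups are strictly NSOP$_5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we determine the place of locally finite groups in the hierarchy of strong order properties SOP$_n$.
S. Shelah and A. Usvyatsov have shown that the class of all groups does not have SOP$_4$.
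Their argument relies on amalgamated free products, which are not available for locally finite groups.
We prove that the abstract elementary class of locally finite groups does have SOP$_4$, and that it does not have SOP$_5$.
For the first statement, we give an explicit quantifier free formula that has chains of every order type in the powers of one finite solvable group, but has no cycle of length four in any torsion group.
For the second, we use a theorem of I. Agol to show that the type of a pair from an indiscernible sequence can be realised, in a finite group, along all the edges of any finite oriented graph of girth at least five.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent
A group is \emph{locally finite} if each of its finite subsets generates a finite subgroup.
P. Hall constructed in \cite{hall} a countable locally finite group which contains every finite group and in which every isomorphism between finite subgroups is induced by conjugation.
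Local finiteness is not a first order property, but the locally finite groups, ordered by inclusion, form an abstract elementary class (AEC).
A. Macintyre and S. Shelah studied its uncountable existentially closed members in \cite{MS}, R. Grossberg and Shelah considered its universal members in \cite{GS}, and Shelah developed its model theory further in \cite{sh312}.

In \cite{sh500}, Shelah introduced the strong order properties SOP$_n$, $n \ge 3$, for comparing classes that are not simple.
A class has SOP$_n$ if some formula defines a directed graph that contains long linear orders but no directed cycle of length $n$.
The properties get stronger as $n$ grows, and a class is \emph{strictly NSOP$_{n+1}$} if it has SOP$_n$ but not SOP$_{n+1}$.
All the levels are known to occur, for instance among directed graphs \cite{sh500} and generalised metric spaces \cite{conant}.

The best known algebraic examples lie at one and the same level.
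Shelah and A. Usvyatsov \cite{SU} placed the class of all groups among the strictly NSOP$_4$ classes.
C. d'Elb\'ee, I. M\"uller, N. Ramsey and D. Siniora \cite{dmrs} obtained the same answer for generic nilpotent groups of class $c \ge 3$ and prime exponent $p>c$, and W. Johnson and J. Ye \cite{JY} proved that curve-excluding fields do not have SOP$_4$.
Since SOP$_4$ is the hypothesis of the theorem on non-existence of universal models in \cite{sh500}, Shelah needed a different criterion when he treated groups in \cite{olive}.

It is natural to ask where the locally finite groups belong.
The proof in \cite{SU} builds a cycle of length four out of two paths of length two.
Each path is realised in an amalgamated free product, where its endpoints generate a free amalgam, and this is why the two paths can be glued together.
Finite groups can also be amalgamated, but not freely, so the endpoints satisfy extra relations, and these may be different for the two paths.
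As far as we know, it has remained open whether the class has SOP$_4$, and whether it fails SOP$_n$ for any $n$.

In the present paper, we answer both questions by showing that \emph{the class of locally finite groups is strictly NSOP$_5$} (Corollary \ref{main}).
Thus, requiring local finiteness moves the class of groups up by exactly one level.
As usual in the absence of compactness, the chains in the definition of SOP$_n$ are required to be arbitrarily long (Definition \ref{sop}).
Example \ref{short} explains why this is needed.

For the lower bound, we write down a square of relations that cannot be satisfied in any torsion group (Lemma \ref{nosquare}).
The relations are arranged cyclically, as in G. Higman's group without finite quotients \cite{higman}.
The mechanism that makes them collapse comes from the work of D. Wise \cite{wisecsc} and M. Burger and S. Mozes \cite{BM} on lattices in products of trees, and we use it in the language of automata, for which see \cite{GM, BK}.
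An arbitrary square of this kind would not be enough for us, since the same relations must also hold between \emph{all} increasing pairs of a long sequence in a locally finite group.
The main point of our construction is that the obstruction is carried by elements that can be introduced one at a time, in separate coordinates of a direct power of a finite group (Theorem \ref{square}).
The same formula gives SOP$_4$ for torsion groups and for groups of exponent $36$ (Corollary \ref{torsion}).

For the upper bound, we use the fact that a right-angled pentagon, unlike a square, is negatively curved.
Wise studied the residual finiteness of negatively curved polygons of finite groups in \cite{wisepoly}, and the general result that we need is due to I. Agol \cite{agol}.
Given Agol's theorem, this half of the proof is short.
It yields an amalgamation theorem for types along any finite graph of girth at least five (Theorem \ref{girth}).

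The sections are arranged in the following way.
In section 2, we set up the framework and reduce questions about formulae to questions about types.
Section 3 contains the construction of the square, and section 4 the amalgamation theorem.
In section 5, we put the two together and look at some neighbouring classes of groups.

We work in the language of groups, and all tuples are finite.
We write $\langle a \rangle$ for the subgroup generated by a tuple $a$, and $\tp(a)$ for its quantifier free type.
So $\tp(a)=\tp(b)$ means that $a \mapsto b$ extends to an isomorphism $\langle a \rangle \to \langle b \rangle$.

\section{The class of locally finite groups}

\noindent
Let $\Klf$ denote the class of locally finite groups.
In this section, we define the strong order properties for $\Klf$ and isolate the types that we have to study.
We start from two classical results.

\begin{fact}\label{hallfact}
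\mbox{}
\begin{enumerate}[(i)]
\item If $f_1: H \to G_1$ and $f_2: H \to G_2$ are embeddings of finite groups, then there are a finite group $G$ and embeddings $g_i: G_i \to G$ with $g_1 f_1=g_2 f_2$.
\item There is a countable group $\U \in \Klf$ such that every finite group embeds in $\U$ and every isomorphism between finite subgroups of $\U$ extends to an inner automorphism.
\end{enumerate}
\end{fact}

\begin{proof}
See \cite{neumann} for (i) and \cite{hall} for (ii).
\end{proof}

It follows that in $\U$, quantifier free types determine existential types.

\begin{lemma}\label{extypes}
Let $\phi(x)$ be an existential formula, let $G \in \Klf$, and suppose $G \models \phi(a)$.
If $b$ is a tuple from $\U$ with $\tp(b)=\tp(a)$, then $\U \models \phi(b)$.
\end{lemma}

\begin{proof}
The tuple $a$ and the witnesses for $\phi(a)$ generate a finite group.
Embed this group in $\U$, and conjugate the image so that $a$ goes to $b$.
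\end{proof}

\begin{definition}\label{sop}
Let $\phi(x,y)$ be a formula or a type, where $x$ and $y$ have the same length, and let $G$ be a group.
A \emph{$\phi$-chain} in $G$ is a sequence of tuples $(a_i)_{i \in I}$, indexed by a linear order, such that $G \models \phi(a_i,a_j)$ whenever $i<j$.
A \emph{$\phi$-cycle of length $n$} is a sequence $(d_i)_{i \in \Z/n\Z}$ of tuples, not necessarily distinct, such that $G \models \phi(d_i,d_{i+1})$ for all $i$.

Let $n \ge 3$.
A class $\K$ of groups has \emph{SOP$_n$} if there is an existential formula $\phi(x,y)$ such that
\begin{enumerate}[(i)]
\item for every cardinal $\kappa$, some member of $\K$ contains a $\phi$-chain of length $\kappa$;
\item no member of $\K$ contains a $\phi$-cycle of length $n$.
\end{enumerate}
\end{definition}

If $\K$ is an elementary class, then by compactness, (i) only says that there is an infinite chain.
In $\Klf$, chains of length $\omega$ can arise simply by comparing the orders of elements.

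\begin{example}\label{short}
Let $\delta(x,y)$ be the existential formula stating that some conjugate $x'$ of $x$ commutes with $y$, and that $x'y$ is conjugate to $y$.
In any torsion group, $\delta(x,y)$ implies that $\ord(x)$ divides $\ord(y)$.
In $\U$, the converse holds as well, as one sees by embedding $\langle x \rangle \times \langle y \rangle$ in $\U$ over $\langle y \rangle$.
Consider the formula
$$\delta(x,y^2) \wedge \exists z\,(z \neq 1 \wedge z^2=1 \wedge \delta(z,y)).$$
It has no cycles in $\Klf$, since the power of $2$ dividing the order increases along each edge.
Elements of orders $2,4,8,\ldots$ form a chain of length $\omega$ in $\U$, but there is no chain of length $\omega+1$.
\end{example}

\begin{definition}
A complete quantifier free type $p(x,y)$ is \emph{triangular} if some locally finite group contains a $p$-chain of length three.
\end{definition}

For instance, if $(a_i)_{i<\omega}$ is an indiscernible sequence in a locally finite group, then $\tp(a_0,a_1)$ is triangular.

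\begin{lemma}\label{extract}
Let $\phi(x,y)$ be an existential formula that has a chain of length $(2^{\aleph_0})^+$ in a locally finite group.
Then, there is a triangular type all of whose realisations in $\U$ satisfy $\phi$.
\end{lemma}

\begin{proof}
Up to isomorphism, there are only countably many finite groups with a distinguished generating tuple.
Hence, the increasing pairs from the chain have only countably many types.
By the Erd\H{o}s--Rado Theorem, there are $i<j<k$ for which the three pairs have the same type.
This type is as required by Lemma \ref{extypes}.
\end{proof}

\begin{lemma}\label{insert}
Let $p$ be triangular.
If some finite group contains a $p$-cycle of length $n$, then some finite group contains a $p$-cycle of length $n+1$.
\end{lemma}

\begin{proof}
Let $(d_i)$ be a cycle of length $n$ in a finite group $G$, and let $(a_0,a_1,a_2)$ be a $p$-chain in a finite group.
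We have $\tp(d_0,d_1)=p=\tp(a_0,a_2)$.
By Fact \ref{hallfact} (i), we can embed $G$ and $\langle a_0,a_1,a_2 \rangle$ in a finite group so that $d_0=a_0$ and $d_1=a_2$.
Now insert $a_1$ between $d_0$ and $d_1$.
\end{proof}

\section{Squares}

\noindent
In this section, we construct a formula that has long chains but no cycles of length four.
It will be assembled from the following relation between triples of group elements.
The index $r$ always ranges over $\Z/4\Z$.

\begin{definition}
We write $(b,c,m) \rhd (b',c',m')$ if the following equations hold:
\begin{enumerate}[(R1)]
\item $b^2=c^2=1$ and $bc=cb$;
\item $b$ commutes with $b'$, $c'$ and $m'$;
\item $c$ commutes with $c'$, $\;cb'c=b'c'$, and $cm'c=(m')^{-1}$;
\item $m$ commutes with $b'$ and $c'$.
\end{enumerate}
\end{definition}

We first show that four triples with $m^2 \ne 1$ cannot be related cyclically in a torsion group.
The elements $m$ will serve to keep certain cosets apart, and the elements $b$ and $c$ will move these cosets in the manner of a matrix of infinite order.

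\begin{lemma}\label{nosquare}
Let $G$ be a group, and let $b_r,c_r,m_r \in G$ be such that
$$(b_r,c_r,m_r) \rhd (b_{r+1},c_{r+1},m_{r+1}) \quad \text{and} \quad m_r^2 \neq 1$$
for all $r \in \Z/4\Z$.
Then, $b_1b_3$ has infinite order.
\end{lemma}

\begin{proof}
Let $\Lambda=\langle b_1,c_1,b_3,c_3 \rangle$.
We begin by proving that
\begin{equation}\label{outside}
c_0 \notin \Lambda \quad \text{and} \quad c_2 \notin \Lambda.
\end{equation}
Let $r \in \{0,2\}$, so that $\Lambda$ is generated by $b_{r-1}$, $c_{r-1}$, $b_{r+1}$ and $c_{r+1}$.
By (R2)--(R4), conjugation by $c_{r-1}$ inverts $m_r$, and the other three generators commute with $m_r$.
Thus, $\Lambda$ normalises the cyclic group $\langle m_r \rangle$.
The automorphism group of a cyclic group is abelian, so the commutator subgroup $[\Lambda,\Lambda]$ centralises $m_r$.
Since $m_r \neq m_r^{-1}$, we get $c_{r-1} \notin [\Lambda,\Lambda]$.
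On the other hand, (R1) and (R3) show that
$$c_{r-1}=b_{r-1}c_{r-2}b_{r-1}c_{r-2}$$
is the commutator of $b_{r-1} \in \Lambda$ and $c_{r-2}$.
Hence, $c_{r-2} \notin \Lambda$, which proves \eqref{outside}.

For $\varepsilon \in \F_2$, put $y_r(\varepsilon)=b_rc_r^\varepsilon$.
By (R1), we have $y_r(\varepsilon)^2=1$, and by (R2) and (R3), conjugation by $y_r(\varepsilon)$ sends $y_{r+1}(\eta)$ to $y_{r+1}(\eta+\varepsilon)$.
We will use this in the two forms
\begin{align}
y_{r+1}(\eta)\,y_r(\varepsilon)&=y_r(\varepsilon)\,y_{r+1}(\eta+\varepsilon), \label{read}\\
y_r(\varepsilon)\,y_{r+1}(\eta)&=y_{r+1}(\eta+\varepsilon)\,y_r(\varepsilon). \label{write}
\end{align}
Let $S$ be the set of all infinite sequences $f=(f_1,f_2,\ldots)$ of elements of $\F_2$.
For $f \in S$ and $k \ge 0$, let
$$w_k(f)=y_0(f_1)\,y_2(f_2)\,y_0(f_3)\,y_2(f_4) \cdots \qquad (k \text{ factors}).$$
Define $T_1, T_3: S \to S$ as follows.
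The map $T_1$ leaves the entries with odd index unchanged, and adds to each entry with even index the sum of all earlier entries with odd index.
The map $T_3$ does the same with the roles of odd and even exchanged.
Then,
$$b_1w_k(f)=w_k(T_1f)\,y_1\Big(\sum_{i \le k,\ i \text{ odd}}f_i\Big), \qquad
b_3w_k(f)=w_k(T_3f)\,y_3\Big(\sum_{i \le k,\ i \text{ even}}f_i\Big).$$
Both identities follow by induction on $k$, starting from $b_r=y_r(0)$.
For the first one, we move $y_1$ past a factor $y_0$ by \eqref{read}, and past a factor $y_2$ by \eqref{write}.
For the second one, we move $y_3$ past a factor $y_0$ by \eqref{write}, and past a factor $y_2$ by \eqref{read}.
Setting $T=T_1 \circ T_3$, we obtain the equality of cosets
\begin{equation}\label{cosets}
(b_1b_3)^n\,w_k(f)\Lambda=w_k(T^nf)\Lambda \qquad \text{for all } n,k \ge 0 \text{ and } f \in S.
\end{equation}

Next, we check that $T$ has infinite order.
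Identify $S$ with $\F_2[[t]]^2$ by sending $f$ to the column vector with entries $\sum_{i \ge 0}f_{2i+1}t^i$ and $\sum_{i \ge 0}f_{2i+2}t^i$.
With $\alpha=(1-t)^{-1}$, we have
$$T_1=\begin{pmatrix}1&0\\ \alpha&1\end{pmatrix}, \qquad
T_3=\begin{pmatrix}1&t\alpha\\ 0&1\end{pmatrix}, \qquad
T=\begin{pmatrix}1&t\alpha\\ \alpha&1+t\alpha^2\end{pmatrix}.$$
The trace of $T$ is $t/(1-t)^2$, which is transcendental over $\F_2$.
The trace of a matrix of finite order is a sum of roots of unity, so $T$ cannot have finite order.

Suppose now that $(b_1b_3)^n=1$ for some $n \ge 1$.
Choose $f \in S$ such that $f'=T^nf$ is different from $f$, and let $k$ be the least index with $f'_k \neq f_k$.
By \eqref{cosets}, the element $w_k(f)^{-1}w_k(f')$ belongs to $\Lambda$.
The two products agree in their first $k-1$ factors, so this element equals $y_r(f_k)^{-1}y_r(f_k+1)=c_r$, where $r=0$ or $r=2$.
This contradicts \eqref{outside}.
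\end{proof}

The relations can nevertheless be satisfied in a finite group if the elements $m_r$ are kept apart from the rest, in the following sense.

\begin{lemma}\label{finite}
There are a finite solvable group $Q$ of exponent dividing $36$ and elements $\beta_r,\gamma_r,\mu_r \in Q$ such that for all $r \in \Z/4\Z$,
\begin{enumerate}[(i)]
\item $(\beta_r,\gamma_r,1) \rhd (\beta_{r+1},\gamma_{r+1},1)$;
\item $(\beta_r,\gamma_r,1) \rhd (1,1,\mu_{r+1})$;
\item $\mu_r$ has order $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ and $E'$ be vector spaces over $\F_2$ with bases $e_0,e_2$ and $e_1,e_3$, respectively, and let
$$V=E \otimes E', \qquad Q_0=V \rtimes \big(GL(E) \times GL(E')\big).$$
Let $\beta_r \in GL(E) \times GL(E')$ be the element that fixes $e_r$, sends $e_{r+2}$ to $e_{r+2}+e_r$, and acts trivially on the other space.
Let $\gamma_r \in V$ be the tensor product of $e_{r-1}$ and $e_r$, that is,
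$$\gamma_0=e_0 \otimes e_3, \quad \gamma_1=e_0 \otimes e_1, \quad \gamma_2=e_2 \otimes e_1, \quad \gamma_3=e_2 \otimes e_3.$$
All these elements of $Q_0$ have order $2$.
The elements $\gamma_r$ commute with each other, and $\beta_r$ commutes with $\beta_{r+1}$ since they lie in different direct factors.
Both $\gamma_r$ and $\gamma_{r+1}$ have $e_r$ as a tensor factor, so $\beta_r$ commutes with them.
Finally, $\beta_{r+1}$ sends $e_{r-1}$ to $e_{r-1}+e_{r+1}$, and hence it sends the vector $\gamma_r$ to $\gamma_r+\gamma_{r+1}$.
In multiplicative notation, $\beta_{r+1}\gamma_r\beta_{r+1}=\gamma_{r+1}\gamma_r$, or equivalently, $\gamma_r\beta_{r+1}\gamma_r=\beta_{r+1}\gamma_{r+1}$.
This proves (i).

Let $M$ be the additive group of the group algebra $\F_3[Q_0]$, on which $Q_0$ acts by left multiplication, and put $Q=M \rtimes Q_0$.
Define
$$\mu_{r+1}=(1+\beta_r)(1-\gamma_r) \in M.$$
The elements $1$, $\beta_r$, $\gamma_r$ and $\beta_r\gamma_r$ of $Q_0$ are distinct, so $\mu_{r+1}$ is a non-zero vector, which gives (iii).
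As $\beta_r$ and $\gamma_r$ are commuting involutions, this vector is fixed by $\beta_r$ and negated by $\gamma_r$, which gives (ii).
The groups $M$, $V$ and $GL(E) \times GL(E') \cong S_3 \times S_3$ are solvable and have exponents $3$, $2$ and $6$, so $Q$ is solvable of exponent dividing $36$.
\end{proof}

\begin{definition}\label{theta}
Let $x=(x^r)_{r \in \Z/4\Z}$ and $y=(y^r)_{r \in \Z/4\Z}$, where each $x^r$ and $y^r$ is a triple of variables.
Let $\theta(x,y)$ be the quantifier free formula which states, for every $r$, that $x^r \rhd y^{r+1}$ and that the square of the third entry of $x^r$ is not $1$.
\end{definition}

\begin{theorem}\label{square}
Let $Q$ be the group from Lemma \ref{finite}.
\begin{enumerate}[(i)]
\item For every linear order $I$, the direct power $Q^I$ is locally finite and contains a $\theta$-chain $(a_i)_{i \in I}$.
If $I$ is dense without endpoints, the chain is indiscernible for quantifier free formulae.
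\item No torsion group contains a $\theta$-cycle of length four.
\end{enumerate}
\end{theorem}

\begin{proof}
Given finitely many functions $I \to Q$, there is a partition of $I$ into finitely many sets on which all of them are constant.
Thus, they generate a finite group, and $Q^I$ is locally finite.

For $i \in I$, we define $a_i=(a_i^r)_{r \in \Z/4\Z}$ by giving the value of the triple $a_i^r$ at each coordinate $s \in I$:
$$a_i^r(s)=\begin{cases}
(\beta_r,\gamma_r,1) & \text{if } i<s,\\
(1,1,\mu_r) & \text{if } i=s,\\
(1,1,1) & \text{if } i>s.
\end{cases}$$
Looking at the coordinate $s=i$, we see that the square of the third entry of $a_i^r$ is not $1$.
Let $i<j$.
The relation $\rhd$ consists of equations, so we may check $a_i^r \rhd a_j^{r+1}$ separately at each coordinate $s$.
If $j<s$, it holds by Lemma \ref{finite} (i), and if $j=s$, it holds by Lemma \ref{finite} (ii).
If $j>s$, the second triple is $(1,1,1)$, and the relation reduces to (R1), which all three possible values of the first triple satisfy.
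Hence, $(a_i)_{i \in I}$ is a $\theta$-chain.

If $i_1<\cdots<i_k$, then the value of $(a_{i_1},\ldots,a_{i_k})$ at a coordinate $s$ depends only on the position of $s$ relative to $i_1,\ldots,i_k$.
When $I$ is dense without endpoints, all $2k+1$ positions occur.
The equations satisfied by the tuple are then independent of the choice of $i_1<\cdots<i_k$, and this completes the proof of (i).

For (ii), suppose $(d_r)_{r \in \Z/4\Z}$ is a $\theta$-cycle in a group $G$.
Let $(b_r,c_r,m_r)=d_r^r$ be the triple with index $r$ in the tuple $d_r$.
These four triples satisfy the assumptions of Lemma \ref{nosquare}, so $G$ has an element of infinite order.
\end{proof}

\section{Pentagons}

\noindent
We now show that nothing similar can happen for longer cycles.
The plan is to realise the desired configuration in an infinite group given by generators and relations, to see that this group is residually finite, and to pass to a finite quotient.
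Triangularity is used only through the following lemma.

\begin{lemma}\label{heart}
Let $p$ be a triangular type, let $(a_0,a_1)$ realise $p$, and put $A=\langle a_0 \rangle$ and $H=\langle a_0,a_1 \rangle$.
Then, there are embeddings $\iota_0,\iota_1: A \to H$ with $\iota_0(a_0)=a_0$ and $\iota_1(a_0)=a_1$, and both of them are the identity on $C=\langle a_0 \rangle \cap \langle a_1 \rangle$.
\end{lemma}

\begin{proof}
The statement depends only on $p$, so we may assume that there is some $a_2$ such that $(a_0,a_1,a_2)$ is a $p$-chain.
Let $\iota_0$ be the inclusion.
From $\tp(a_0,a_1)=\tp(a_1,a_2)$, we get $\tp(a_0)=\tp(a_1)$, so $\iota_1$ exists.
Let $c \in C$, and choose words $u$ and $v$ with $c=u(a_0)=v(a_1)$.
The equation $u(x)=v(y)$ belongs to $p$, so $u(a_0)=v(a_2)$ and $u(a_1)=v(a_2)$.
Therefore, $\iota_1(c)=u(a_1)=u(a_0)=c$.
\end{proof}

We recall some notions from \cite{BH}, Chapter II.12.
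A \emph{simple complex of groups} over a finite partial order $P$ consists of groups $G_s$, $s \in P$, and compatible embeddings $G_s \to G_t$ for $s<t$.
Its \emph{universal group} $\Gamma$ is the colimit of this diagram.
The \emph{development} is the order complex of the set of all pairs $(gG_s,s)$, where $g \in \Gamma$ and $s \in P$, ordered by $(gG_s,s)<(gG_t,t)$ for $s<t$.
The group $\Gamma$ acts on it, and the quotient is the order complex of $P$.
The \emph{local link} at $s$ is the join of two order complexes: that of the pairs $(gG_u,u)$ with $g \in G_s$ and $u<s$, and that of $\{t \in P : t>s\}$.
It depends only on the diagram.

\begin{fact}\label{develop}
Consider a simple complex of groups over a finite partial order $P$.
Suppose that the order complex of $P$ is simply connected and two-dimensional, and that it is metrised by hyperbolic triangles.
Give each edge of a local link the length of the corresponding angle.
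If every embedded loop in every local link has length at least $2\pi$, then all the maps $G_s \to \Gamma$ are injective, and the development is a $\mathrm{CAT}(-1)$ space whose vertex links are the local links.
\end{fact}

\begin{proof}
This is \cite{BH}, Theorem II.12.28, combined with the link condition for two-dimensional complexes (\cite{BH}, Chapter II.5).
The case of triangles of groups goes back to S. Gersten and J. Stallings \cite{stallings}.
\end{proof}

\begin{fact}\label{agolfact}
A word-hyperbolic group that acts properly and cocompactly on a $\mathrm{CAT}(0)$ cube complex is residually finite.
\end{fact}

\begin{proof}
By Theorem 1.1 in \cite{agol}, such a group has a subgroup of finite index that acts specially on the complex.
By \cite{HW}, a subgroup of finite index then embeds in a finitely generated right-angled Artin group, and these groups are residually finite.
\end{proof}

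By an \emph{oriented graph}, we mean a graph without loops or multiple edges in which each edge has been given a direction.
Its \emph{girth} is the length of a shortest cycle in the underlying undirected graph.

\begin{theorem}\label{girth}
Let $p$ be a triangular type, and let $D$ be a finite oriented graph of girth at least five.
Then, there are a finite group $G$ and tuples $d_v$ from $G$, one for each vertex $v$ of $D$, such that $\tp(d_v,d_w)=p$ for every edge $v \to w$.
\end{theorem}

\begin{proof}
We may assume that $D$ is non-empty and has no isolated vertices.
Let $a_0$, $A$, $H$, $C$, $\iota_0$ and $\iota_1$ be as in Lemma \ref{heart}.
The groups $A$, $H$ and $C$ are finite.

Let $P$ consist of a least element $o$, the vertices of $D$ and the edges of $D$, where each edge lies above its two endpoints.
Put $G_o=C$, $G_v=A$ for each vertex $v$, and $G_e=H$ for each edge $e$.
The maps out of $G_o$ are the inclusions.
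If $e$ is the edge $v \to w$, we map $G_v$ into $G_e$ by $\iota_0$, and $G_w$ into $G_e$ by $\iota_1$.
By Lemma \ref{heart}, this is a simple complex of groups, and the images of $G_v$ and $G_w$ in $G_e$ intersect exactly in $G_o$.
Let $\Gamma$ be its universal group and $X$ its development.

The order complex of $P$ is a cone with apex $o$, so it is simply connected.
For each edge $e$ with endpoints $v$ and $w$, the triangles $o<v<e$ and $o<w<e$ together form a quadrilateral with corners $o,v,e,w$.
Cut a regular right-angled hyperbolic pentagon into five congruent pieces by joining its centre to the midpoints of its sides.
We give each quadrilateral the metric of such a piece, with $o$ at the centre.
Thus, its angle at $o$ is $2\pi/5$, and its other three angles are $\pi/2$.

We now describe the local links, leaving out the diagonals from $o$ to $e$, which only subdivide their edges.
\begin{itemize}
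\item At $o$, the link is the underlying graph of $D$, with edges of length $2\pi/5$.
\item At a vertex $v$, the link is the complete bipartite graph between $G_v/G_o$ and the set of edges of $D$ at $v$.
Its edges have length $\pi/2$.
\item At an edge $e$ with endpoints $v$ and $w$, the link has the vertex set $G_e/G_v \sqcup G_e/G_w$.
For each coset $hG_o \in G_e/G_o$, it has one edge of length $\pi/2$ joining $hG_v$ to $hG_w$.
This graph is bipartite, and it has no multiple edges because $G_v \cap G_w=G_o$.
\end{itemize}
An embedded loop has at least five edges in the first case and at least four in the other two, so it always has length at least $2\pi$.

By Fact \ref{develop}, each $G_e$ embeds in $\Gamma$, and $X$ is a $\mathrm{CAT}(-1)$ space.
The complex $X$ is locally finite, and $\Gamma$ acts on it with finite stabilisers and finite quotient.
So the action is proper and cocompact, and $\Gamma$ is word-hyperbolic.
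Replace now each quadrilateral of $X$ by a Euclidean unit square.
The resulting square complex is simply connected, and by the above list, its vertex links are graphs with no cycles of length less than four.
By Gromov's link condition, it is a $\mathrm{CAT}(0)$ cube complex.
Thus, $\Gamma$ is residually finite by Fact \ref{agolfact}.

The union of the subgroups $G_e$ is a finite subset of $\Gamma$, so there is a homomorphism $\pi$ from $\Gamma$ to a finite group $G$ that is injective on each $G_e$.
Let $d_v$ be the image under $\pi$ of the tuple $a_0$ from $G_v$.
If $e$ is the edge $v \to w$, then $(d_v,d_w)$ is the image of $(\iota_0(a_0),\iota_1(a_0))$ under an embedding of $G_e=H$, and so it realises $p$.
\end{proof}

\section{The strong order properties}

\noindent
It remains to collect the results of the previous two sections.

\begin{corollary}\label{main}
The class $\Klf$ has SOP$_3$ and SOP$_4$, and it does not have SOP$_n$ for any $n \ge 5$.
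Moreover, there is a triangular type $p$ such that a $p$-cycle of length $n$ exists in some finite group if and only if $n \ge 5$.
\end{corollary}

\begin{proof}
Let $n \ge 5$, and let $\phi$ be an existential formula with arbitrarily long chains in $\Klf$.
Lemma \ref{extract} gives a triangular type $q$ whose realisations in $\U$ satisfy $\phi$.
Applying Theorem \ref{girth} to the directed cycle of length $n$, we find a $q$-cycle of length $n$ in a finite group.
After embedding this group in $\U$, we have a $\phi$-cycle of length $n$.
So $\Klf$ does not have SOP$_n$.

Let $p$ be the type of an increasing pair from the chain in Theorem \ref{square}, where $I$ is dense without endpoints.
By the proof of that theorem, $p$ does not depend on $I$, so $p$ is triangular and has arbitrarily long chains in $\Klf$.
It contains $\theta$, and hence it has no cycle of length four in $\Klf$.
By Lemma \ref{insert}, it has no shorter cycles either, and by Theorem \ref{girth}, it has cycles of all lengths $n \ge 5$.
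Finally, $p$ is equivalent to a single quantifier free formula, namely one that describes the multiplication table of the finite group generated by a realisation.
This formula witnesses SOP$_3$ and SOP$_4$.
\end{proof}

\begin{remark}
The answer stays the same under two common variations of Definition \ref{sop}.
If condition (i) is replaced by the existence of an infinite indiscernible chain, then our example still applies, and the type of a pair from such a chain is triangular.
If $\phi$ is allowed a finite tuple $c$ of parameters, we append $c$ to every member of the chain.
The resulting triangular type says that the appended coordinates are equal, so the cycle given by Theorem \ref{girth} lies over a single tuple with the same type as $c$.
\end{remark}

Since Theorem \ref{square} (ii) does not use local finiteness, the lower bound holds more widely.

\begin{corollary}\label{torsion}
Every class of torsion groups that contains all direct powers of $Q$ has SOP$_4$.
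This applies to the class of all torsion groups, to the class of solvable locally finite groups, and to the variety defined by $x^e=1$ for any positive multiple $e$ of $36$.
\end{corollary}

\begin{proof}
By Theorem \ref{square}, the formula $\theta$ is a witness.
By Lemma \ref{finite}, the powers of $Q$ belong to each of the listed classes.
\end{proof}

The upper bound, in contrast, depends on having all finite groups at our disposal.

\begin{example}
Let $\ell$ be a prime.
The class of locally finite $\ell$-groups has SOP$_n$ for every $n \ge 3$.
Consider the formula in the pairs $(b,c)$ and $(b',c')$ stating that $c \neq 1$ and $c'=b'c\,(b')^{-1}c^{-1}$.
Along a cycle, the elements $c$ would lie in every term of the lower central series of the group generated by the cycle, and this is impossible in a finite $\ell$-group.

To get a chain indexed by $I$, let $W$ be the vector space over $\F_\ell$ with basis $(c_i)_{i \in I}$.
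Let $N_j$ be the linear map that sends $c_i$ to $c_j$ if $i<j$ and to $0$ otherwise, and put $b_j=1+N_j$.
The pairs $(b_i,c_i)$ form a chain in $W \rtimes GL(W)$.
We have $N_jN_k=0$ unless $k<j$.
Thus, for a finite set $J \subseteq I$, the elements $b_j$, $j \in J$, generate a finite $\ell$-group, and this group preserves the span of $\{c_j : j \in J\}$.
So the chain generates a locally finite $\ell$-group.
\end{example}

\vspace{0.5cm}

\noindent
\textbf{Open questions}

\begin{enumerate}[1.]
\item Does the class of all torsion groups have SOP$_5$? Does the variety defined by $x^{36}=1$ have SOP$_n$ for every $n$?
\item Can the case of a pentagon in Theorem \ref{girth} be proved without Fact \ref{agolfact}, with an explicit bound for the order of $G$?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{agol} I. Agol, \emph{The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. 18 (2013), 1045--1087.

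\bibitem{BK} I. Bondarenko and B. Kivva, \emph{Automaton groups and complete square complexes}, Groups Geom. Dyn. 16 (2022), 305--332.

\bibitem{BH} M. Bridson and A. Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer, 1999.

\bibitem{BM} M. Burger and S. Mozes, \emph{Lattices in product of trees}, Publ. Math. Inst. Hautes \'Etudes Sci. 92 (2000), 151--194.

\bibitem{conant} G. Conant, \emph{Neostability in countable homogeneous metric spaces}, Ann. Pure Appl. Logic 168 (2017), 1442--1471.

\bibitem{dmrs} C. d'Elb\'ee, I. M\"uller, N. Ramsey and D. Siniora, \emph{Model-theoretic properties of nilpotent groups and Lie algebras}, J. Algebra 662 (2025), 640--701.

\bibitem{GM} Y. Glasner and S. Mozes, \emph{Automata and square complexes}, Geom. Dedicata 111 (2005), 43--64.

\bibitem{GS} R. Grossberg and S. Shelah, \emph{On universal locally finite groups}, Israel J. Math. 44 (1983), 289--302.

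\bibitem{HW} F. Haglund and D. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008), 1551--1620.

\bibitem{hall} P. Hall, \emph{Some constructions for locally finite groups}, J. London Math. Soc. 34 (1959), 305--319.

\bibitem{higman} G. Higman, \emph{A finitely generated infinite simple group}, J. London Math. Soc. 26 (1951), 61--64.

\bibitem{JY} W. Johnson and J. Ye, \emph{Curve-excluding fields}, arXiv:2303.06063.

\bibitem{MS} A. Macintyre and S. Shelah, \emph{Uncountable universal locally finite groups}, J. Algebra 43 (1976), 168--175.

\bibitem{neumann} B. H. Neumann, \emph{Permutational products of groups}, J. Austral. Math. Soc. 1 (1960), 299--310.

\bibitem{sh500} S. Shelah, \emph{Toward classifying unstable theories}, Ann. Pure Appl. Logic 80 (1996), 229--255.

\bibitem{olive} S. Shelah, \emph{No universal group in a cardinal}, Forum Math. 28 (2016), 573--585.

\bibitem{sh312} S. Shelah, \emph{Existentially closed locally finite groups}, in: Beyond First Order Model Theory (J. Iovino, ed.), CRC Press, 2017.

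\bibitem{SU} S. Shelah and A. Usvyatsov, \emph{Banach spaces and groups -- order properties and universal models}, Israel J. Math. 152 (2006), 245--270.

\bibitem{stallings} J. Stallings, \emph{Non-positively curved triangles of groups}, in: Group Theory from a Geometrical Viewpoint (Trieste, 1990), World Scientific, 1991, 491--503.

\bibitem{wisepoly} D. Wise, \emph{The residual finiteness of negatively curved polygons of finite groups}, Invent. Math. 149 (2002), 579--617.

\bibitem{wisecsc} D. Wise, \emph{Complete square complexes}, Comment. Math. Helv. 82 (2007), 683--724.

\end{thebibliography}

\end{document}
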